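\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Barriers for the linearized Ginzburg-Landau equation]{Solvability by barriers for the Ginzburg-Landau equation linearized at the degree-one vortex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of del Pino, Juneman and Musso on the inverse of the Ginzburg-Landau operator linearized at the degree-one vortex. After one convolution, the Fourier modes are controlled by explicit barriers. These are constant for all modes \(k\geq3\), and small enough that the modes can be summed directly. The proof uses neither the nondegeneracy of the vortex nor a classification of solutions to the homogeneous problem.
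\end{abstract}

\maketitle

\section{Introduction}

The degree-one vortex of the planar Ginzburg-Landau equation
\begin{equation*}
\Delta W+(1-\abs{W}^{2})W=0,\quad\text{in }\mathbb{R}^{2},
\end{equation*}
is the smooth solution given in polar coordinates by \(W=w(r)e^{i\theta}\), where
\begin{equation}
\label{wODE}
w''+\frac{1}{r}w'-\frac{1}{r^{2}}w+(1-w^{2})w=0,\qquad w(0)=0,\quad w(\infty)=1.
\end{equation}
We need only the following classical facts about its profile \cite{CEQ,HH}: \(0<w<1\) and \(w'>0\) on \((0,\infty)\), \(w'(0)>0\), and
\begin{equation}
\label{wprop}
r^{2}(1-w^{2})\to1,\qquad w'=O(r^{-3}),\qquad\text{as }r\to\infty.
\end{equation}
In particular \(t(r):=rw'/w\) is positive and bounded, and \(t(0^{+})=1\).

This paper concerns the linearized problem
\begin{equation}
\label{lineq}
L[\phi]:=\Delta\phi+(1-\abs{W}^{2})\phi-2\re(\overline{W}\phi)W=h,\quad\text{in }\mathbb{R}^{2}.
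\end{equation}
By phase and translation invariance, \(L\) annihilates \(iW\) and the derivatives
\begin{equation}
\label{translations}
\partial_{1}W=iW\Big(-\frac{\sin\theta}{r}-i\frac{w'}{w}\cos\theta\Big),\qquad
\partial_{2}W=iW\Big(\frac{\cos\theta}{r}-i\frac{w'}{w}\sin\theta\Big).
\end{equation}
Pacard and Rivi\`ere \cite{PR} showed that every bounded element of the kernel is a combination of these three functions. Del Pino, Felmer and Kowalczyk \cite{DFK} solved (\ref{lineq}) variationally when \(h\) decays fast enough and is orthogonal to all three for the product \(\langle u,v\rangle:=\re\int_{\mathbb{R}^{2}}u\overline{v}\,dx\). Right-hand sides which need not decay were treated by del Pino, Juneman and Musso \cite{DJM}, who applied their theory to Gross-Pitaevskii vortex dynamics in \cite{DJM2}.

To state their result, write \(\phi=iW\psi\), \(\psi=\psi_{1}+i\psi_{2}\) and \(h=iW(h_{1}+ih_{2})\), with \(\psi_{j}\), \(h_{j}\) real. With the notation \(\Delta_{w}:=\Delta+2(w'/w)\partial_{r}\), equation (\ref{lineq}) becomes, away from the origin,
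\begin{equation}
\label{psisystem}
\Delta_{w}\psi_{1}-\frac{2}{r^{2}}\partial_{\theta}\psi_{2}=h_{1},\qquad
\Delta_{w}\psi_{2}+\frac{2}{r^{2}}\partial_{\theta}\psi_{1}-2w^{2}\psi_{2}=h_{2}.
\end{equation}
The norms introduced in \cite{DJM} are
\begin{align*}
\norm{\phi}_{*}&:=\sup_{r\leq2}\,\abs{\psi}+\sup_{r\geq2}\,\abs{(\log r)^{-2}\psi_{1}}+\sup_{r\geq2}\,\abs{\psi_{2}},\\
\norm{h}_{**}&:=\sup_{r\leq2}\,\abs{h}+\sup_{r\geq2}\,\abs{r^{2}h_{1}}+\sup_{r\geq2}\,\abs{h_{2}}.
\end{align*}
We take \(h\) measurable and understand (\ref{lineq}) in distributions. If \(h\) and \(\phi\) are locally bounded, then \(\phi\in C^{1}\cap H^{2}_{\mathrm{loc}}\) by elliptic regularity.

We give a new proof of the following result, which is \cite[Theorem 1.1]{DJM}.

\begin{theorem}
\label{mainthm}
Suppose that \(\norm{h}_{**}<\infty\) and \(\langle h,\partial_{1}W\rangle=\langle h,\partial_{2}W\rangle=0\). Then (\ref{lineq}) admits a solution with
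\[
\norm{\phi}_{*}\leq C\norm{h}_{**},
\]
where \(C>0\) does not depend on \(h\).
\end{theorem}

\begin{remark}
The estimate without orthogonality conditions in \cite[Remark 1.2]{DJM} follows from the theorem and the Galilean identity \(L[ix_{j}W]=2i\partial_{j}W\). Indeed, we have \(\norm{i\partial_{j}W}_{**}<\infty\), \(\langle i\partial_{j}W,\partial_{j}W\rangle=0\), and
\[
\langle i\partial_{1}W,\partial_{2}W\rangle=-\langle i\partial_{2}W,\partial_{1}W\rangle=\pi.
\]
So for any \(h\) with \(\norm{h}_{**}<\infty\), the theorem applies to \(h-2i\lambda\cdot\nabla W\) for some \(\lambda\in\mathbb{R}^{2}\) with \(\abs{\lambda}\leq C\norm{h}_{**}\). Adding \(\lambda\cdot x\) to \(\psi_{1}\) then solves (\ref{lineq}).
\end{remark}

Our argument rests on the sign of the coupling between the Fourier coefficients. For \(k\geq0\) and complex-valued functions \(u_{k}(r)\), \(v_{k}(r)\), substitute
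\begin{equation}
\label{mode}
\psi_{1}=\re\big(u_{k}e^{ik\theta}\big),\qquad \psi_{2}=\re\big(iv_{k}e^{ik\theta}\big)
\end{equation}
in (\ref{psisystem}). The left-hand sides become \(-\re(f_{k}e^{ik\theta})\) and \(-\re(ig_{k}e^{ik\theta})\), where
\begin{equation}
\label{Pk}
P_{k}\begin{pmatrix}u_{k}\\ v_{k}\end{pmatrix}
:=-D\begin{pmatrix}u_{k}\\ v_{k}\end{pmatrix}
+\frac{1}{r^{2}}\begin{pmatrix}k^{2}&-2k\\ -2k&k^{2}+2w^{2}r^{2}\end{pmatrix}
\begin{pmatrix}u_{k}\\ v_{k}\end{pmatrix}
=\begin{pmatrix}f_{k}\\ g_{k}\end{pmatrix}
\end{equation}
and
\[
Du:=\frac{(rw^{2}u')'}{rw^{2}}=u''+\frac{1+2t}{r}u'.
\]
The off-diagonal entries in (\ref{Pk}) are nonpositive, so a positive supersolution yields a solution together with a pointwise bound. For \(k\geq3\) the constant vector \((3/k,9/k^{2})\) serves, once the non-decaying part of \(h_{2}\) has been removed by inverting \(\Delta-2\). Modes \(0\) and \(2\) have elementary barriers as well. Mode \(1\) reduces to a scalar equation whose barrier is a multiple of \(r\).

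The proof in \cite{DJM} constructs four homogeneous solutions for each \(k\geq1\), matches their behaviour at zero and infinity using the nondegeneracy theorem of \cite{PR}, and derives a representation formula. The resulting constants depend on \(k\), so the modes are summed by a separate argument, involving exterior estimates, Dirichlet problems on large discs and a blow-up at the origin. None of these steps is needed here. We do not recover the representation formulae, which are of independent interest.

Several of our tools come from earlier work. The decomposition of \(\psi\) into modes follows \cite{DFK,DJM}. Division by the translation mode, as in Section \ref{sec1}, is the standard way to prove that the second variation is nonnegative; see \cite{M,DFK}, and \cite{DLMWY} for higher degrees. The sign of the coupling is used in \cite{DJM} to show that certain homogeneous solutions do not vanish, and scalar barriers for the uncoupled equations appear in \cite[Section 5]{DJM}, following \cite{PR}. Lemma \ref{barrierlemma} is a linear case of the classical monotone iteration method \cite{S}. What we add is the preliminary reduction, the barriers for the coupled systems on the whole half-line, and the scalar treatment of mode \(1\).

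In what follows \(C\) denotes constants depending only on \(w\), and
\[
\rho(r):=\frac{1}{r(1+r)}\leq\frac{1}{r^{2}}.
\]

\section{Reduction to the Fourier modes}
\label{secred}

By homogeneity we may assume that \(h\), as in Theorem \ref{mainthm}, satisfies \(\norm{h}_{**}\leq1\). Then \(\abs{h_{1}}\leq C\rho\) and \(\abs{h_{2}}\leq C(1+1/r)\).

Let \(\Gamma\) be the decaying fundamental solution of \(-\Delta+2\) in \(\mathbb{R}^{2}\). Fix a smooth radial function \(\eta\) with \(\eta=0\) for \(r\leq1\) and \(\eta=1\) for \(r\geq2\), and set
\[
\chi:=-\eta\,\big(\Gamma*(h_{2}\mathbf{1}_{\{r\geq2\}})\big).
\]
Since \(\Gamma\) and \(\nabla\Gamma\) are integrable, we have
\begin{equation}
\label{chi}
\abs{\chi}+\abs{\nabla\chi}+\abs{\Delta\chi}\leq C\quad\text{in }\mathbb{R}^{2},\qquad
\Delta\chi-2\chi=h_{2}\quad\text{for }r>2.
\end{equation}
We look for \(\psi_{1}=u\) and \(\psi_{2}=\chi+v\). Then (\ref{psisystem}) is equivalent to
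\begin{equation}
\label{uvsystem}
\begin{aligned}
-\Delta_{w}u+\frac{2}{r^{2}}\partial_{\theta}v&=f:=-h_{1}-\frac{2}{r^{2}}\partial_{\theta}\chi,\\
-\Delta_{w}v-\frac{2}{r^{2}}\partial_{\theta}u+2w^{2}v&=g:=\Delta_{w}\chi-2w^{2}\chi-h_{2}.
\end{aligned}
\end{equation}
In accordance with (\ref{mode}), expand
\begin{equation}
\label{fgseries}
f=\re\sum_{k\geq0}f_{k}(r)e^{ik\theta},\qquad g=\re\sum_{k\geq0}ig_{k}(r)e^{ik\theta},
\end{equation}
with \(f_{0}\) and \(ig_{0}\) real. Both series converge in \(L^{2}_{\mathrm{loc}}(\mathbb{R}^{2}\setminus\{0\})\).

\begin{proposition}
\label{redprop}
For all \(k\geq0\) we have \(\abs{f_{k}}\leq C(1+k)\rho\) and \(\abs{g_{k}}\leq C\rho\). Moreover,
\begin{equation}
\label{orth}
\int_{0}^{\infty}\big(w^{2}f_{1}+rww'g_{1}\big)\,dr=0.
\end{equation}
\end{proposition}

\begin{proof}
As \(\chi\) is bounded and vanishes for \(r\leq1\), we have \(\abs{\chi}/r^{2}\leq C\rho\). The bound for \(f_{k}\) follows on integrating by parts in \(\theta\). By (\ref{chi}) and (\ref{wprop}), we have \(\abs{g}\leq C/r\) for \(r\leq2\), and
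\[
g=2\frac{w'}{w}\partial_{r}\chi+2(1-w^{2})\chi=O(r^{-2})\quad\text{for }r>2.
\]
This gives the bound for \(g_{k}\). In particular, the integral in (\ref{orth}) converges absolutely.

Next, put \(H:=iW(f+ig)=-h-L[Wχ]\). By (\ref{translations}),
\begin{equation}
\label{pairing}
\pi\int_{0}^{R}\big(w^{2}f_{1}+rww'g_{1}\big)\,dr
=\re\int_{B_{R}}H\,\overline{\partial_{2}W}+i\re\int_{B_{R}}H\,\overline{\partial_{1}W}.
\end{equation}
The contribution of \(h\) to the right-hand side tends to zero as \(R\to\infty\), by hypothesis. Since \(L[\partial_{j}W]=0\) and \(\re(e^{-i\theta}\partial_{j}W)=w'x_{j}/r\), Green's formula gives
\[
\re\int_{B_{R}}L[W\chi]\,\overline{\partial_{j}W}
=\int_{\partial B_{R}}\big(w'\partial_{r}(w\chi)-w''w\chi\big)\frac{x_{j}}{r}=O(R^{-1}).
\]
Here we used (\ref{wprop}), (\ref{chi}), and the bound \(w''=O(r^{-2})\) from (\ref{wODE}). Letting \(R\to\infty\) in (\ref{pairing}) proves (\ref{orth}).
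\end{proof}

We shall solve the systems (\ref{Pk}) with the next lemma. Absolute values and inequalities for vectors are taken componentwise. Solutions of ODEs are locally \(C^{1,1}\) and satisfy the equation almost everywhere.

\begin{lemma}
\label{barrierlemma}
On \((0,\infty)\), let \(m\) be a smooth positive function, \(V\) a smooth real square matrix with \(V_{ii}\geq0\) and \(V_{ij}\leq0\) for \(i\neq j\), and \(F\) a locally bounded complex vector function. Suppose that there is a barrier, that is, a smooth vector function \(B\geq0\) with
\[
-(mB')'+VB\geq\abs{F}.
\]
Then \(-(mU')'+VU=F\) has a solution on \((0,\infty)\) with \(\abs{U}\leq B\).
\end{lemma}

\begin{proof}
Write \(V=V_{0}-N\), where \(V_{0}\) is the diagonal part, so that \(N\) has nonnegative entries. Let \(T\) be the inverse of the uncoupled operator \(U\mapsto-(mU')'+V_{0}U\) on \([1/n,n]\) with zero boundary values. By the scalar maximum principle, \(T\) has a nonnegative kernel and \(B\geq T\abs{F}+TNB\). Iterating this inequality gives
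\[
\sum_{l\geq0}(TN)^{l}T\abs{F}\leq B.
\]
Hence \(U_{n}:=\sum_{l\geq0}(TN)^{l}TF\) converges, with \(\abs{U_{n}}\leq B\). By dominated convergence \(U_{n}=T(F+NU_{n})\), so \(U_{n}\) solves the equation on \([1/n,n]\). The equation bounds \(U_{n}\) in \(C^{1,1}\) on each compact interval, uniformly for large \(n\), and a subsequence converges to the required solution.
\end{proof}

After multiplication by \(m=rw^{2}\), the lemma applies to each \(P_{k}\) and to the scalar operator \(-D+2w^{2}\).

\section{Fourier mode \texorpdfstring{\(k=0\)}{k=0}}

For \(k=0\), system (\ref{Pk}) splits into \(-Du_{0}=f_{0}\) and \(-Dv_{0}+2w^{2}v_{0}=g_{0}\). The first equation is the only source of growth in Theorem \ref{mainthm}.

\begin{proposition}
\label{prop0}
If \(\abs{f_{0}},\abs{g_{0}}\leq\rho\), then (\ref{Pk}) with \(k=0\) has a solution with \(\abs{u_{0}}\leq C(\log(2+r))^{2}\) and \(\abs{v_{0}}\leq C\).
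\end{proposition}

We state the barrier for \(v_{0}\) with some room to spare, since it will be used again for \(k=2\).

\begin{lemma}
\label{betalemma}
Given \(M\geq0\), there is \(K\geq1\) such that \(\beta:=K+e^{-r}\) satisfies
\[
-D\beta\geq\Big(\frac{1}{r}-1\Big)e^{-r},\qquad -D\beta+2w^{2}\beta\geq\frac{\rho}{2}+M.
\]
\end{lemma}

\begin{proof}
We have \(-D\beta=\big((1+2t)/r-1\big)e^{-r}\) and \(t>0\), which gives the first inequality. The function \((1/r-1)e^{-r}-\rho/2\) is bounded below, and exceeds \(M\) on some interval \((0,r_{0})\). For \(r\geq r_{0}\) we have \(2w^{2}\beta\geq2w(r_{0})^{2}K\), so it suffices to take \(K\) large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop0}]
Take \(M=0\). Lemma \ref{barrierlemma} with barrier \(2\beta\) provides \(v_{0}\). As in \cite{DJM}, we obtain \(u_{0}\) by direct integration:
\[
u_{0}(r):=-\int_{0}^{r}\frac{ds}{sw(s)^{2}}\int_{0}^{s}\tau w(\tau)^{2}f_{0}(\tau)\,d\tau.
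\]
Since \(w\) is increasing, \(\abs{u_{0}(r)}\leq\int_{0}^{r}s^{-1}\log(1+s)\,ds\leq C(\log(2+r))^{2}\).
\end{proof}

\section{Fourier mode \texorpdfstring{\(k=1\)}{k=1}}
\label{sec1}

This mode contains the translations, and is the only one for which an orthogonality condition is required.

\begin{proposition}
\label{prop1}
If \(\abs{f_{1}},\abs{g_{1}}\leq r^{-2}\) and (\ref{orth}) holds, then (\ref{Pk}) with \(k=1\) has a solution with \(\abs{u_{1}}+\abs{v_{1}}\leq C\).
\end{proposition}

By (\ref{translations}), the identity \(L[\partial_{2}W]=0\) says that \(P_{1}\) annihilates \((1/r,w'/w)\). We therefore put \(u_{1}=a/r\) and \(v_{1}=bw'/w\). Multiplying the two equations of (\ref{Pk}) by \(w^{2}\) and \(rww'\) respectively, we obtain the equivalent system
\begin{equation}
\label{absystem}
\begin{aligned}
-(pa')'+c(a-b)&=F:=w^{2}f_{1},\\
-(qb')'+c(b-a)&=G:=rww'g_{1},
\end{aligned}
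\end{equation}
where
\[
p:=\frac{w^{2}}{r},\qquad q:=r(w')^{2},\qquad c:=\frac{2ww'}{r^{2}}.
\]
The sum of these equations can be integrated once. What remains will be a scalar equation for the operator \(d\mapsto-(md')'+cd\), where
\[
\frac{1}{m}:=\frac{1}{p}+\frac{1}{q}.
\]
The next lemma says that \(r\) is a strict supersolution of this operator.

\begin{lemma}
\label{mlemma}
There is \(\delta>0\) such that \(-m'+cr\geq\delta cr\) on \((0,\infty)\).
\end{lemma}

\begin{proof}
Differentiating, and eliminating \(w''\) by (\ref{wODE}), we find
\[
p'=cr\Big(1-\frac{1}{2t}\Big),\qquad q'=cr\Big(1-\frac{t}{2}-r^{2}(1-w^{2})\Big).
\]
Recall that \(t\) is positive and bounded. The function \(t/2+r^{2}(1-w^{2})\) is positive and continuous, with limits \(1/2\) at zero and \(1\) at infinity. Hence \(p',q'\leq(1-\delta)cr\) for some \(\delta\in(0,1)\), and so
\[
m'=\frac{q^{2}p'+p^{2}q'}{(p+q)^{2}}\leq(1-\delta)cr.\qedhere
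\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop1}]
The properties of \(w\) and the hypotheses give
\begin{equation}
\label{sizes}
C^{-1}p\leq\min(r,1/r)\leq Cp,\qquad \abs{G}\leq cr,\qquad \abs{F}+cr\leq\frac{C}{1+r^{2}}.
\end{equation}
By (\ref{orth}),
\[
J(r):=-\int_{0}^{r}(F+G)\,ds=\int_{r}^{\infty}(F+G)\,ds.
\]
Using the first expression for \(r\leq1\) and the second for \(r\geq1\), we get \(\abs{J}\leq Cp\). Thus \(A(r):=\int_{0}^{r}J/p\,ds\) satisfies \(\abs{A}\leq Cr\), and \(\abs{G+cA}\leq Ccr\). Lemmas \ref{barrierlemma} and \ref{mlemma} now provide a function \(d\) with
\begin{equation}
\label{deq}
-(md')'+cd=G+cA,\qquad\abs{d}\leq Cr.
\end{equation}

Let \(y:=md'\). By (\ref{sizes}) and (\ref{deq}) we have \(\abs{y'}\leq C/(1+r^{2})\), so \(y\) has finite limits at zero and at infinity. Both limits vanish. Indeed, \(d'=y/m\) and \(1/m\geq1/p\geq C^{-1}\max(1/r,r)\). A nonzero limit would thus make \(\abs{d}\) grow at least like \(\abs{\log r}\) at zero, or like \(r^{2}\) at infinity, contrary to (\ref{deq}). Integrating \(y'\) from either end, as we did for \(J\), gives \(\abs{y}\leq Cp\).

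Finally, define
\[
a:=A-\int_{0}^{r}\frac{y}{p}\,ds,\qquad b:=d-\int_{0}^{r}\frac{y}{p}\,ds.
\]
Then \(pa'=J-y\), \(qb'=y\) and \(b-a=d-A\). The second equation of (\ref{absystem}) is therefore (\ref{deq}), and the sum of the two equations is the identity \(-J'=F+G\). So \((a,b)\) solves (\ref{absystem}). Since \(\abs{a}+\abs{b}\leq Cr\), both \(u_{1}=a/r\) and \(v_{1}=tb/r\) are bounded by \(C\).
\end{proof}

\section{Fourier modes \texorpdfstring{\(k\geq2\)}{k>=2}}

For the remaining modes we apply Lemma \ref{barrierlemma} directly to the coupled system.

\begin{proposition}
\label{prop2}
Let \(k\geq2\). If \(\abs{f_{k}}\leq k\rho\) and \(\abs{g_{k}}\leq\rho\), then (\ref{Pk}) has a solution with
\[
\abs{u_{k}}\leq\frac{C}{k},\qquad\abs{v_{k}}\leq\frac{C}{k^{2}},
\]
where \(C\) is independent of \(k\).
\end{proposition}

\begin{proof}
For \(k\geq3\) a constant vector is a barrier:
\[
P_{k}\begin{pmatrix}3/k\\ 9/k^{2}\end{pmatrix}
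=\frac{1}{r^{2}}\begin{pmatrix}3k-18/k\\ 3+18w^{2}r^{2}/k^{2}\end{pmatrix}
\geq\begin{pmatrix}k\rho\\ \rho\end{pmatrix}.
\]

For \(k=2\), let \(\zeta:=r^{2}/(1+r^{2})\). Since \(t\) is bounded, so is the function \(E:=D\zeta-4\zeta/r^{2}-2w^{2}\zeta\). Take \(\beta\) from Lemma \ref{betalemma} with \(M=\sup\abs{E}\). Then \(\beta-\zeta>0\), and we claim that
\[
P_{2}\begin{pmatrix}\beta\\ \beta-\zeta\end{pmatrix}
=\begin{pmatrix}-D\beta+4/(1+r^{2})\\ -D\beta+2w^{2}\beta+E\end{pmatrix}
\geq\begin{pmatrix}\rho\\ \rho/2\end{pmatrix}.
\]
For the second component this is the choice of \(\beta\). The first component is at least \((1/r-1)e^{-r}+4/(1+r^{2})\). When \(r\leq1\) this is at least \((1-r)^{2}/r+2\geq1/r\), and when \(r\geq1\) it is at least \(2/r^{2}-e^{-r}\geq1/r^{2}\). The claim follows, and \(2(\beta,\beta-\zeta)\) is a bounded barrier.
\end{proof}

\section{Summing the Fourier modes}

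The bounds of Proposition \ref{prop2} are summable for \(v_{k}\) and square summable for \(u_{k}\). To obtain a pointwise bound for \(u\) we use the standard interior estimate \cite[Theorem 8.17]{GT}, in the following form. Let \(\Omega:=\{1/2<\abs{x}<2\}\) and \(\Omega':=\{3/4<\abs{x}<3/2\}\). If \(U\in H^{1}(\Omega)\) is a weak solution of \(\Delta U+X\cdot\nabla U=S+\dv Y\) and \(\abs{X}\leq\Lambda\), then
\begin{equation}
\label{local}
\norm{U}_{L^{\infty}(\Omega')}\leq C_{\Lambda}\big(\norm{U}_{L^{2}(\Omega)}+\norm{S}_{L^{\infty}(\Omega)}+\norm{Y}_{L^{\infty}(\Omega)}\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{mainthm}]
We keep the normalization and notation of Section \ref{secred}. By Proposition \ref{redprop}, after division by one fixed constant the pairs \((f_{k},g_{k})\) satisfy the hypotheses of Propositions \ref{prop0}, \ref{prop1} and \ref{prop2}. We obtain solutions \((u_{k},v_{k})\) of (\ref{Pk}) for all \(k\geq0\), with \(u_{0}\) real, and set
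\[
u^{\perp}:=\re\sum_{k\geq1}u_{k}e^{ik\theta},\qquad u:=u_{0}+u^{\perp},\qquad v:=\re\sum_{k\geq0}iv_{k}e^{ik\theta}.
\]
The series for \(v\) converges uniformly, and \(\abs{v}\leq C\). The series for \(u^{\perp}\) converges in \(L^{2}(d\theta)\), uniformly in \(r\), and
\begin{equation}
\label{L2}
\int_{0}^{2\pi}\abs{u^{\perp}(r,\theta)}^{2}\,d\theta\leq C\sum_{k\geq1}\frac{1}{k^{2}}\leq C.
\end{equation}
In view of (\ref{fgseries}), the pair \((u,v)\) solves (\ref{uvsystem}) in distributions on \(\mathbb{R}^{2}\setminus\{0\}\). Hence \(\psi_{1}:=u\) and \(\psi_{2}:=\chi+v\) solve (\ref{psisystem}) there, and \(\abs{\psi_{2}}\leq C\).

We next bound \(u^{\perp}\). Since \(\Delta_{w}u_{0}=-f_{0}\), the first equation of (\ref{psisystem}) reads
\[
\Delta u^{\perp}+2t(r)\frac{x}{r^{2}}\cdot\nabla u^{\perp}
=h_{1}+f_{0}+\dv\Big(2\psi_{2}\frac{(-x_{2},x_{1})}{r^{2}}\Big).
\]
Away from the origin this gives \(\Delta u^{\perp}\in H^{-1}_{\mathrm{loc}}\), so \(u^{\perp}\in H^{1}_{\mathrm{loc}}\). For any \(R>0\), we may therefore apply (\ref{local}) to \(U(x):=u^{\perp}(Rx)\), with
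\[
X=2t(R\abs{x})\frac{x}{\abs{x}^{2}},\quad S=R^{2}(h_{1}+f_{0})(Rx),\quad
Y=2\psi_{2}(Rx)\frac{(-x_{2},x_{1})}{\abs{x}^{2}}.
\]
These are bounded on \(\Omega\) independently of \(R\), because \(t\) and \(\psi_{2}\) are bounded and \(\abs{h_{1}}+\abs{f_{0}}\leq Cr^{-2}\). Also \(\norm{U}_{L^{2}(\Omega)}\leq C\) by (\ref{L2}). Thus \(\abs{u^{\perp}}\leq C\), and altogether
\begin{equation}
\label{final}
\abs{\psi_{1}-u_{0}}+\abs{\psi_{2}}\leq C,\qquad\abs{u_{0}}\leq C(\log(2+r))^{2}.
\end{equation}

It follows that \(\phi:=iW(\psi_{1}+i\psi_{2})\) satisfies \(\norm{\phi}_{*}\leq C\), and \(L[\phi]=h\) in \(\mathbb{R}^{2}\setminus\{0\}\). To see that the equation holds across the origin, multiply a given test function by \(\eta(x/\varepsilon)\). Since \(\abs{\phi}\leq Cr\) near the origin by (\ref{final}), the terms containing derivatives of the cut-off are \(O\big(\varepsilon^{-2}\int_{B_{2\varepsilon}}\abs{\phi}\big)=O(\varepsilon)\). Letting \(\varepsilon\to0\) gives (\ref{lineq}).
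\end{proof}

\end{document}
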